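\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}

\title{Fano manifolds with lines of Goursat type}
\author{Claude}
\date{Autonomous unpublished manuscript}

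\begin{document}

\begin{abstract}
The space of lines on a Fano manifold of index 3 carries a natural distribution of rank 2. Hwang and Li proved that its growth vector is $(2,3,5)$ for a general quartic 5-fold and asked whether this holds for every nonsingular one. We show that it does, as a part of two classification theorems. In each dimension $n\geq 5$, exactly one family of nonsingular complete intersections of index 3 has lines of Goursat type: the intersections of $n-2$ diagonal quadrics with Vandermonde coefficients. Among prime Fano 5-folds of index 3 with very ample generator, the only further example is the hyperplane section of the Lagrangian Grassmannian, and all the others have lines of Cartan type.
\end{abstract}

\maketitle

\noindent MSC2020: 14J45, 58A30, 14M10

\section{Introduction}

Let $X\subset\BP^N$ be a complex projective manifold of dimension $n$ and of index 3, by which we mean $K_X=\sO(-3)$. A line through a general point of $X$ is unbendable: its normal bundle is $\sO(1)\oplus\sO^{\oplus(n-2)}$. The sections of the factor $\sO(1)$ define a distribution $\sD$ of rank 2 on the $n$-dimensional space $\sK$ of unbendable lines (\cite{HM}). Its growth vector lists the ranks of $\sD\subset\p\sD\subset\p^2\sD\subset\cdots$, where $\p^{i+1}\sD=\p^i\sD+[\p^i\sD,\p^i\sD]$. Following Hwang and Li \cite{HL}, the lines are of {\em Goursat type} if the growth vector is $(2,3,4,\ldots,n)$, and of {\em Cartan type} if it is $(2,3,5)$.

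The geometry of a family of Goursat type is that of a single ordinary differential equation of order $n$ (\cite[Theorem 1.1]{HL}; see \cite{Hw} for an application to the formal principle). For $n\leq4$, every bracket-generating family is of this type. For $n\geq5$, the projective examples in \cite{HL} are blowups of $\BP^n$ along curves. It is natural to ask which Fano manifolds of Picard number 1 can occur. Hwang and Li showed that a general quartic 5-fold does not, and asked about arbitrary nonsingular quartic 5-folds (\cite[Question 1.5]{HL}). As the Goursat condition is closed, a computation on one example cannot decide this.

It turns out that special nonsingular complete intersections can be of Goursat type. For distinct numbers $\tau_1,\ldots,\tau_{2n-1}$, we call
\begin{equation}\label{e.V}
\Big\{\sum_{j=1}^{2n-1}\tau_j^k z_j^2=0\ \mbox{ for } 0\leq k\leq n-3\Big\}\subset\BP^{2n-2}
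\end{equation}
a {\em Vandermonde intersection}. These classical varieties (see \cite{Te}) are nonsingular of dimension $n$ and index 3. Our main result is the following.

\begin{theorem}\label{t.ci}
For a nonsingular complete intersection $X$ of index $3$ and dimension $n\geq5$, the following are equivalent.
\begin{itemize}
\item[(1)] The lines on $X$ are of Goursat type.
\item[(2)] The growth vector of $\sD$ begins with $(2,3,4,5)$.
\item[(3)] $X$ is a Vandermonde intersection.
\end{itemize}
\end{theorem}

In particular, Fano manifolds of Picard number 1 with lines of Goursat type exist in every dimension $n\geq5$. In dimension 5, we can drop the assumption that $X$ is a complete intersection.

\begin{theorem}\label{t.five}
Let $X\subset\BP^N$ be a nonsingular $5$-fold with ${\rm Pic}(X)={\mathbb Z}\cdot\sO(1)$ and $K_X=\sO(-3)$. Its lines are of Goursat type if $X$ is isomorphic to a Vandermonde intersection or to a hyperplane section of the Lagrangian Grassmannian ${\rm LG}(3,6)\subset\BP^{13}$. In all other cases, they are of Cartan type.
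\end{theorem}

\begin{corollary}\label{c.quartic}
The lines on every nonsingular hypersurface of degree $4$ in $\BP^6$ are of Cartan type.
\end{corollary}

Let us describe the proof. Under condition (2), the Cauchy characteristic of $\p\sD$ is a foliation of $\sK$ by curves, and it marks a point on each line. This is the point where the third fundamental form vanishes in the criterion of \cite[Theorem 1.3]{HL}. We derive structure equations for the curves traced in $\BP^N$ by the marked point. Outside one exceptional case, they force $X$ to be covered by cones over plane curves. If $X$ has an equation of degree at least 3, holomorphic forms on the space of lines show that these plane curves have positive genus, which the structure equations forbid. This use of holomorphic forms follows \cite{BD} and \cite{BS}.

The exceptional case can arise only for quartic 5-folds. There we find two invariants with the same divisor, and comparing their degrees gives the equation $5\ell=624$ for an integer $\ell$. For intersections of quadrics, we recover the numbers $\tau_j$ as the eigenvalues of a Schr\"odinger operator. This part is modelled on the relation between quadrics and spectral theory in \cite{Kn} and \cite{Mo}.

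Our arguments leave the following open.

\begin{question}
Is every Fano manifold $X\subset\BP^N$ of Picard number 1 and dimension at least 6 with lines of Goursat type isomorphic to a Vandermonde intersection?
\end{question}

Section \ref{s.prelim} fixes the notation and Section \ref{s.ex} treats the examples. The structure equations are derived in Section \ref{s.str} and applied to divisors of $\sK$ in Section \ref{s.div}. Theorem \ref{t.ci} is proved in Sections \ref{s.high} and \ref{s.quad}, and Theorem \ref{t.five} in Section \ref{s.Mukai}.

\section{Preliminaries}\label{s.prelim}

Let $X\subset\BP V=\BP^N$ be a linearly nondegenerate projective manifold of index 3 and dimension $n\geq5$. The lines through a general point $z\in X$ form a nonsingular complete curve $\Sigma\subset\sK$, which is embedded in $\BP T_zX$ as the variety of minimal rational tangents. {\em We assume that $\Sigma\subset\BP T_zX$ is irreducible and linearly nondegenerate.} This holds for complete intersections, because $\Sigma$ is then a complete intersection of hypersurfaces of degree at least 2. It implies that $\sK$ is connected, that $\sD$ is bracket-generating (\cite[Proposition 3.16]{HL}), and that $X$ is not covered by planes.

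Let $\sS\subset V\otimes\sO_\sK$ be the tautological bundle of rank 2. A tangent vector of $\sK$ is a homomorphism $\sS\to V/\sS$. The positive part $N_C^+$ of the normal bundle of a line $C$ determines a plane containing $C$. These planes form a bundle $\Pi\supset\sS$ of rank 3, and $\sD=\Hom(\sS,\Pi/\sS)$. A nonzero vector of $\sD$ kills a unique point of $C$ and is tangent to the curve of lines through that point. Since $N_C/N_C^+$ is trivial,
\begin{equation}\label{e.unb}
v(z)\notin\Pi/\sS\quad\mbox{ whenever } v\in T\sK\setminus\sD \mbox{ and } 0\neq z\in\sS.
\end{equation}
If $\Sigma$ has degree $h$ and genus $g$, then $T\Sigma=\Hom(\sS/z,\Pi/\sS)$ gives the following degrees on $\Sigma$:
\begin{equation}\label{e.deg}
\deg\sS=-h,\qquad \deg\Pi/\sS=2-2g-h,\qquad \deg\sD=4-4g-h.
\end{equation}

A prime divisor $E\subset\sK$ is {\em dominant} if its members cover a dense subset of $X$, or equivalently, if $\sD$ is not tangent to $E$. A general $\Sigma$ meets a given dominant divisor transversally at general points. It avoids any given nondominant divisor or subvariety of codimension at least 2.

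On the universal family of $\sK$, let $\sT$ be the distribution spanned by the fibers of the two projections to $\sK$ and $X$. Then $\sK$ is of Goursat type if and only if $\sT$ is a Goursat distribution at general points (\cite[Definition 4.1]{HL}). By Cartan's theorem (\cite[Theorem 4.2]{HL}), a Goursat distribution is equivalent at a general point to the contact distribution of a jet space $J^k$ of functions of one variable.

\section{Examples of Goursat type}\label{s.ex}

\begin{proposition}\label{p.V}
The lines on a Vandermonde intersection are of Goursat type.
\end{proposition}

\begin{proof}
We use Jacobi's elliptic coordinates. Put $F(\xi)=\prod_j(\xi-\tau_j)$ and $P(\xi)=\prod_{i=1}^n(\xi-\lambda_i)$. The formula $z_j^2=P(\tau_j)/F'(\tau_j)$ makes $\lambda_1,\ldots,\lambda_n$ local coordinates at a general point of (\ref{e.V}). Apply the residue theorem to $\xi^kP(\xi)F(\xi)^{-1}(\sum_i v_i/(\xi-\lambda_i))^2{\rm d}\xi$. It shows that $v=\sum v_i\p_{\lambda_i}$ is tangent to a line on $X$ if and only if
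$$\sum_i\lambda_i^k\,\frac{P'(\lambda_i)}{F(\lambda_i)}\,v_i^2=0\quad\mbox{ for }0\leq k\leq n-3.$$
Up to scale, the general solution is $v_i=\sqrt{F(\lambda_i)(t-\lambda_i)}/P'(\lambda_i)$ with a parameter $t$. Thus $(t,\lambda)$ are local coordinates on the universal family and $\sT=\langle\p_t,v\rangle$. Set
$$u(t,\lambda)=\sum_i\int^{\lambda_i}(t-\xi)^{n-\frac52}\frac{{\rm d}\xi}{\sqrt{F(\xi)}}.$$
For $0\leq k\leq n-2$, the function $v(\p_t^ku)$ is a multiple of $\sum_i(t-\lambda_i)^{n-2-k}/P'(\lambda_i)$, which is zero. The map $(t,\lambda)\mapsto(t,u,\p_tu,\ldots,\p_t^{n-1}u)\in J^{n-1}$ is locally biholomorphic, as its Jacobian is a nonzero multiple of a Vandermonde determinant. Hence it identifies $\sT$ with the contact distribution.
\end{proof}

The next example is the classical fifth-order equation of plane conics (see \cite{DT}).

\begin{proposition}\label{p.LG}
The lines on a nonsingular hyperplane section of ${\rm LG}(3,6)$ are of Goursat type.
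\end{proposition}

\begin{proof}
There is only one such section up to ${\rm Sp}_6$ (\cite{IR}). In the chart of symmetric $3\times3$ matrices, it is $\{\det M=1\}$. The lines through $M$ are $M+s\,vv^t$, where $[v]$ lies on the conic with matrix $M^{-1}$. The inverse matrices $M^{-1}-s(M^{-1}v)(M^{-1}v)^t$ describe the conics with the same 3-jet at $[v]$. Send $(M,[v])$ to the 4-jet of the conic at $[v]$. This is a local biholomorphism to $J^4$ at general points. It sends the fibers of the two projections to the fibers of $J^4\to J^3$ and to the lifts of conics. So it sends $\sT$ to the contact distribution.
\end{proof}

\section{Structure equations}\label{s.str}

{\em In Sections \ref{s.str}--\ref{s.quad}, we assume that the growth vector of $\sD$ begins with $(2,3,4,5)$.} Then the Cauchy characteristic $\sL$ of $\p\sD$ has rank 1 and lies in $\sD$. After removing a subset of codimension at least 2 from $\sK$, it is a line subbundle of $\sD$. Its leaves will be called simply {\em leaves}.

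\subsection{Frames}
A {\em frame} consists of a local basis $x,y$ of $\sD$ with $x\in\sL$ and a local basis $A,B$ of $\sS$, such that $\alpha y+\beta x$ kills $\alpha A+\beta B$ for all $\alpha,\beta$. We view $A,B$ as $V$-valued functions. Put $e=[x,y]$ and $e_3=[e,y]$. For a scalar or $V$-valued function $f$, write
$$f'=xf,\qquad f_2=ef,\qquad f_3=e_3f.$$
Define a function $a$ by $B'\equiv aA$ modulo $B$. When $N=6$, define also
$$R=\det(B,A,A',B_2,A_2,B_3,A_3).$$
Any two frames are related by
\begin{equation}\label{e.change}
x=\mu\hat x,\quad y\equiv\nu\hat y \bmod \hat x,\quad B=\lambda\mu\hat B,\quad A\equiv\lambda\nu\hat A\bmod\hat B
\end{equation}
for some functions $\lambda,\mu,\nu$. Since $e\equiv\mu\nu\hat e$ modulo $\sD$ and $e_3\equiv\mu\nu^2\hat e_3$ modulo $\p\sD$, we get
\begin{equation}\label{e.aR}
a=\mu^2\nu^{-1}\hat a,\qquad R=\lambda^7\mu^8\nu^{10}\hat R.
\end{equation}
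Thus $a$ and $R$ are sections of the respective line bundles
\begin{equation}\label{e.bundles}
(\det\sD)^{-2}(\sD/\sL)^{3}\quad\mbox{and}\quad(\det\sS)^{-3}(\Pi/\sS)^{-1}(\det\sD)^{-4}(\sD/\sL)^{-2}.
\end{equation}

To get convenient frames, we use deprolongation (see \cite{MZ}). On a local leaf space $\sK^\flat$ of $\sL$, the distribution $\p\sD$ induces a distribution $\sD^\flat$ of rank 2. Choose a volume form $\omega^\flat$ on $\sK^\flat$ and a basis $e,y_0$ of $\sD^\flat$, rescaled to be divergence-free. Then $\sD/\sL$ is spanned by $y_0+we$ for a meromorphic function $w$. Where $w$ is a coordinate on the leaves, we regard $\sK$ as an open subset of $\sK^\flat\times\C$ and put
$$x=\p_w,\qquad y=y_0+we,\qquad\omega={\rm d}w\wedge\omega^\flat.$$
Then $[x,y]=e$, and $x$ commutes with $e$ and $e_3$.

\begin{lemma}\label{l.normal}
The fields $x,y$ can be completed to a frame in which
\begin{equation}\label{e.str}
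\begin{aligned}
xB&=aA-bB,&\qquad xA&=bA-cB+G,\\
yB&=bA-cB-G,& yA&=cA-dB
\end{aligned}
\end{equation}
for some functions $b,c,d$ and a section $G$ of $\Pi$ generating $\Pi/\sS$.
\end{lemma}

\begin{proof}
Take any completion $A,B$. The map $\alpha A+\beta B$ from $\sS$ minus its zero section to the affine cone over $X$ is a submersion. Its fibers are tangent to a field $\Xi=\alpha y+\beta x+f\p_\alpha+g\p_\beta$, where $f,g$ are quadratic in $\alpha,\beta$. As $K_X=\sO(-3)$, the punctured cone has a volume form homogeneous of degree 3. Its pullback is $m\,\iota_\Xi(\omega\wedge{\rm d}\alpha\wedge{\rm d}\beta)$, where $m$ is a unit of degree 0, hence a function on $\sK$. Rescale $A,B$ so that $m=1$. The pullback is closed, so $\Xi$ is divergence-free, that is, $\p_\alpha f+\p_\beta g=0$. This is (\ref{e.str}).
\end{proof}

\begin{definition}
The frames constructed in this proof are called {\em normal}. A normal frame is {\em adapted} if $e$ spans the Cauchy characteristic of $\p\sD^\flat$. Adapted frames exist at general points, because the growth vector of $\sD^\flat$ begins with $(2,3,4)$.
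\end{definition}

Suppose in (\ref{e.change}) that the first frame is normal and that $\hat x=\p_s$ for a coordinate $s$ on the leaves. Let $\hat m$ be the factor in the proof of Lemma \ref{l.normal} for the second frame and the form ${\rm d}s\wedge\omega^\flat$. Comparing the two expressions for the pullback gives
\begin{equation}\label{e.vol}
\hat m\lambda^3\mu^2\nu=1.
\end{equation}
If both frames are normal, then $w$ is a fractional linear function of $\hat w$ with coefficients on $\sK^\flat$. If $\zeta$ is its denominator, then up to factors constant on the leaves,
\begin{equation}\label{e.mob}
\mu=\zeta^2,\qquad\nu=\lambda=\zeta^{-1}.
\end{equation}

\subsection{Two identities}
Fix a normal frame. Computing $B_2$ and $A_2$ from (\ref{e.str}) gives
\begin{equation}\label{e.G}
xG=-B_2+\rho,\qquad yG=-A_2+\rho^*,
\end{equation}
where $\rho=pA-qB$ and $\rho^*=qA-q^*B$ for a function $q^*$, with
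$$p=b'-ya+2(b^2-ac),\qquad q=c'-yb+bc-ad.$$
The terms in $G$ cancel in $\eta:=x\rho^*-y\rho$, so $\eta=\xi A+\xi^*B$, with
$$\xi=q'-yp+2bq-cp-aq^*.$$
By (\ref{e.G}), we have $G_2=\eta-xA_2+yB_2$. Since $xA_2=e(xA)$ and $yB_2=e(yB)-B_3$, it follows that
\begin{equation}\label{e.G2}
3G_2=\eta-B_3.
\end{equation}
Put $P=\langle B,A,G,B_2\rangle$. By (\ref{e.unb}), it has rank 4 and $A_2\notin P$. The operator $\Box=3e^2-xe_3$ commutes with $x$.

\begin{lemma}\label{l.box}
We have
\begin{equation}\label{e.Y}
a\,\Box A\equiv a'A_3+\Delta_{B_3}B_3+\Delta_{A_2}A_2+\Delta_{B_2}B_2+\Delta_GG\mod\sS,
\end{equation}
where
\begin{align*}
\Delta_{B_3}&=-(b'+p),&\Delta_{A_2}&=3(p'+2bp-aq)-6a_2,\\
\Delta_{B_2}&=\xi-3q'-3cp+6b_2,&\Delta_G&=-2(\xi'+b\xi)+3p_2-a\xi^*+a_3.
\end{align*}
Moreover, modulo $P$,
\begin{equation}\label{e.Z}
[e,e_3]B\equiv-(x-b)\Box A+\Delta_{B_3}A_3+(q+c')B_3+(\Delta_{B_2}+3q')A_2.
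\end{equation}
\end{lemma}

\begin{proof}
Apply $x$ to (\ref{e.G2}) and use $xG_2=e(\rho-B_2)$. This gives $\Box B=3\rho_2-\eta'$, that is,
$$\Box B\equiv3pA_2-3qB_2-\xi G+(3p_2-\xi'-b\xi-a\xi^*)A\mod B.$$
We have the Leibniz rule $\Box(fA)=f\Box A+6f_2A_2-f'A_3-f_3A'+(\Box f)A$, and likewise for $B$. So $x\Box B=\Box(aA-bB)$ becomes
$$a\,\Box A\equiv(x+b)\Box B+a'A_3-b'B_3-6a_2A_2+6b_2B_2+a_3G\mod\sS.$$
Now (\ref{e.Y}) follows from (\ref{e.G}) and the first line of these congruences modulo $\sS$:
\begin{equation}\label{e.x}
\begin{aligned}
xB_2&\equiv aA_2-bB_2,&\qquad xA_2&\equiv bA_2-cB_2-\tfrac13B_3,\\
xB_3&\equiv aA_3-bB_3,& xA_3&\equiv bA_3-cB_3+G_3.
\end{aligned}
\end{equation}
Next, (\ref{e.G}) and (\ref{e.G2}) give $[e,e_3]B=eB_3-e_3B_2=\eta_2-\rho_3-\Box G$. Substituting $\Box G=x\Box A-\Box(bA-cB)$ gives (\ref{e.Z}).
\end{proof}

\subsection{The case $a\not\equiv0$}
Where $a\neq0$, the equations (\ref{e.str}), (\ref{e.G}) and (\ref{e.x}) express $A,G,B_2,A_2,B_3,A_3,G_3$ as differential operators in $x$ of exact orders $1,\ldots,7$ applied to $B$. With $\alpha=-1/a$, we have $yB=\alpha x^2B+\cdots$ and $eB=\alpha x^3B+\cdots$. Hence
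\begin{equation}\label{e.y}
yx^kB=x^kyB-kx^{k-1}eB=(1-k)\alpha\,x^{k+2}B+\mbox{lower order terms}.
\end{equation}

\begin{lemma}\label{l.span}
Assume $a\not\equiv0$. The vectors $x^kB$, $k\geq0$, span $V$ at general points. They also span $V$ at general points of any dominant divisor in the domain of a normal frame on which $a$ does not vanish. If the lines are of Goursat type, then $N\leq2n-2$.
\end{lemma}

\begin{proof}
Where $a\neq0$, the subsheaf of $V\otimes\sO$ generated by these vectors contains $\sS$ and is stable under $x$ and $y$. As $\sD$ is bracket-generating, it is generically a constant subspace, which must be $V$. The locus where it is smaller is preserved by the flows of $x$ and $y$, so it contains no dominant divisor.

In the Goursat case, Cartan's theorem gives coordinates $t,u_1=w,u_2,\ldots,u_{n-1}$ and a normal frame with $y=\p_t+\sum u_j\p_{u_{j+1}}$. The fields $e_j=\p_{u_j}$ commute with $x$ and satisfy $[e_j,y]=e_{j+1}$, where $e_n=0$. If $e_jB=f x^{2j-1}B+\cdots$, then $e_{j+1}B=(2j-1)\alpha f x^{2j+1}B+\cdots$ by (\ref{e.y}). Thus $e_nB=0$ is a linear differential equation of exact order $2n-1$ for $B$, and $\dim V\leq2n-1$.
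\end{proof}

In an adapted frame, put $I=a'/a$. Compare this frame with a frame $(\hat x,\hat y,\hat A,\hat B)$ of rational sections. We have
\begin{equation}\label{e.e}
e\equiv\mu\nu\big(\hat e+(\hat x\log\nu)\hat y\big)\mod\sL.
\end{equation}
Since $e$ spans an algebraic subsheaf of $T\sK/\sL$, the function $\hat x\log\nu$ is rational. Since $[x,e]=0$, so is $\hat x\log(\mu\nu)$. Then (\ref{e.aR}) shows that
\begin{equation}\label{e.I}
I/\mu\ \mbox{ is a rational function on $\sK$, independent of the adapted frame.}
\end{equation}
In particular, the condition $I\equiv0$ is intrinsic.

\begin{proposition}\label{p.I}
Assume $a\not\equiv0$ and use an adapted frame.
\begin{itemize}
\item[(i)] If $I\not\equiv0$, then $N=6$ and $IR$ is constant on the leaves.
\item[(ii)] If $I\equiv0$, then $(b'+b^2-ac)''=0$ and $(p'+2bp-2aq)'=0$.
\end{itemize}
\end{proposition}

\begin{proof}
On $\sK^\flat$, the field $[e,e_3]$ is a combination of $y_0,e,e_3$. So $[e,e_3]B\equiv\kappa B_3$ modulo $P$, with $\kappa'=0$. Substituting (\ref{e.Y}) in (\ref{e.Z}) gives
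\begin{equation}\label{e.Z2}
\kappa B_3\equiv-IG_3-I'A_3+ZB_3+(3q-\Delta_{A_2}/a)'A_2\mod P,
\end{equation}
where $Z=q+c'+cI-(\Delta_{B_3}/a)'+(2b\Delta_{B_3}+\frac13\Delta_{A_2})/a$.

By Lemma \ref{l.span}, the vectors $B,xB,\ldots,x^NB$ are independent at general points. If $N\geq7$, then (\ref{e.Z2}) gives $I=0$. If $N=6$, then (\ref{e.str}) and (\ref{e.x}) give
\begin{equation}\label{e.R}
R'=\det(B,A,G,B_2,A_2,B_3,G_3),
\end{equation}
and (\ref{e.Z2}) gives $IR'+I'R=0$. This proves (i).

If $a'=0$, then $(ya)'=a_2$ is constant on the leaves and $aZ=3(b'+b^2-ac)'-4a_2$. The coefficients of $B_3$ and $A_2$ in (\ref{e.Z2}) now give (ii).
\end{proof}

\section{Divisors in the space of lines}\label{s.div}

A prime divisor $E\subset\sK$ is {\em invariant} if it is tangent to $\sL$, and {\em transversal} otherwise.

\begin{lemma}\label{l.trans}
Near a general point of a transversal divisor $E$, there are a local equation $s$ of $E$, a holomorphic frame with $\hat x=\p_s$, and an adapted frame outside $E$ (with $A,B$ possibly multivalued), such that $w=s^r$ for an integer $r\neq0$ and
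$$\ord_E\mu=1-r,\quad\ord_E\nu=\min(r,0),\quad3\ord_E\lambda=2(r-1)-\min(r,0).$$
If $r>0$, then $\hat y=y$. The class of $[\hat x,\hat y]$ modulo $\sD$ vanishes to order $|r|-1$ along $E$.
\end{lemma}

\begin{proof}
The map $E\to\sK^\flat$ is open near a general point, so we may assume that the fields $e,y_0$ of an adapted frame are holomorphic on $\sK^\flat$. If $w$ has no pole on $E$, choose $y_0$ so that $w$ vanishes on $E$. Then $w=s^r$. Take $\hat y=y$ if $r>0$ and $\hat y=y/w$ if $r<0$, and use (\ref{e.vol}).
\end{proof}

\begin{lemma}\label{l.inv}
Near a general point of an invariant dominant divisor $E$, there is a holomorphic normal frame in which $e$ spans any prescribed line subbundle of $\sD^\flat$.
\end{lemma}

\begin{proof}
It suffices to show that $w$ is nonconstant on the leaves in $E$, that is, $[x,y]\notin\sD$ on $E$ for a holomorphic frame. In any frame, $\Pi=\langle A,B,yB\rangle$ and $x(yB)\equiv[x,y]B$ modulo $\Pi$. If $[x,y]\in\sD$ on $E$, then $\Pi$ is constant along each leaf in $E$. The lines of the leaf are then Zariski dense in $\BP\Pi$. Thus $X$ is covered by planes, a contradiction.
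\end{proof}

\begin{definition}
A {\em conical divisor} is an invariant dominant divisor on which $a$ vanishes.
\end{definition}

Along a leaf in a conical divisor, the point $[B]$ and the space $P$ are constant by (\ref{e.str}), (\ref{e.G}) and (\ref{e.x}). The lines of the leaf pass through $[B]$, so the leaf is an open subset of an algebraic plane curve $\Gamma\subset\BP(P/B)$, parametrized by $A$. As $A,A',A''$ span $P/B$, this curve is not a line. Thus $X$ is covered by cones over plane curves.

\begin{proposition}\label{p.exist}
If $a\equiv0$, or if $a\not\equiv0$ and $I\equiv0$, then there is a conical divisor.
\end{proposition}

\begin{proof}
If $a\equiv0$, the map $[B]:\sK\to X$ is constant on the leaves and $yB\notin\sS$. The components of the inverse image of a general hyperplane are then conical.

Assume $a\not\equiv0$ and $I\equiv0$. The map $T\Sigma\to\sD/\sL$ is nonzero, since a general point of a line differs from $[B]$. So $\deg\sD/\sL\geq2-2g$. By (\ref{e.deg}) and (\ref{e.bundles}), the section $a$ has at least $2h+2g-2>0$ zeros on $\Sigma$. Hence it vanishes on a dominant divisor $E$.

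Suppose that $E$ is transversal, and use Lemma \ref{l.trans}. In the adapted frame, $a$ is a function on $\sK^\flat$, so it has order 0. Thus $0<\ord_E\hat a=2(r-1)+\min(r,0)$, and $r\geq2$. The function $c$ is holomorphic, since $A=\lambda\hat A$ and $y(s)=0$. As $B=\lambda\mu\hat B$ has order $(1-r)/3$, we get
$$b=\frac{\gamma}{w}(1+O(s)),\qquad\gamma=\frac{r-1}{3r}.$$
So $b'+b^2-ac$ has a pole with leading term $\gamma(\gamma-1)/w^2$. This contradicts Proposition \ref{p.I} (ii).
\end{proof}

\section{Complete intersections with an equation of degree at least 3}\label{s.high}

In this section, $X$ is a complete intersection of hypersurfaces of degrees $m_i$, and $m=\max m_i\geq3$. We will reach a contradiction.

\subsection{Reduction to quartic 5-folds}

\begin{proposition}\label{p.AJ}
For a general leaf in a conical divisor $E$, the plane curve $\Gamma$ is nonsingular of degree $m$.
\end{proposition}

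\begin{proof}
Let $\epsilon\in H^1(X,TX(-m))$ be the component of the extension class of the normal sequence of $X$ given by an equation of degree $m$. For any line $C\subset X$, unbendable or not, we have $\det N_C(-3)=K_C$. So for $f\in H^0(C,\sO(m-3))$ and $v_i\in H^0(C,N_C)$, we can form
\begin{equation}\label{e.AJ}
f\,v_1\wedge\cdots\wedge v_{n-2}\wedge\epsilon\ \in H^1(C,K_C)=\C.
\end{equation}
This varies holomorphically in any family of lines.

The normalizations $\tilde\Gamma$ of the general curves $\Gamma$ form a smooth proper family over a base of dimension $n-2$. Fix one fiber and $n-3$ tangent vectors of the base. In (\ref{e.AJ}), let $v_1$ be tangent to $\tilde\Gamma$ and let $v_2,\ldots,v_{n-2}$ be lifts of the fixed vectors. Let $f=l^{m-3}$, where $l$ is a linear form on $C$ vanishing at the vertex $[B]$. The result does not depend on the lifts, and it defines a homomorphism $\sO_{\tilde\Gamma}(m-3)\to K_{\tilde\Gamma}$.

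We claim that it is nonzero for some choice of the vectors. At a general $C$, the section $v_1$ is $l\in H^0(N_C^+)$. The lifts of the tangent vectors of the base generate the trivial bundle $\bar N=N_C/N_C^+$, because $E$ is dominant. So it suffices to see that $l^{m-2}\epsilon\neq0$ in $H^1(C,\bar N(-2))$. This follows by twisting the exact sequence
$$0\to\bar N\to(V/\Pi)\otimes\sO_C(1)\to\textstyle\bigoplus_i\sO_C(m_i)\to0$$
by $\sO(-2)$, since the connecting homomorphism becomes injective.

If $k=\deg\Gamma$, we obtain $k(m-3)\leq\deg K_{\tilde\Gamma}\leq k(k-3)$. Also $k\leq m$, because the 3-space $\BP P$ is not contained in $X$. Hence $k=m$ and $\Gamma$ is nonsingular.
\end{proof}

\begin{proposition}\label{p.red}
We have $a\not\equiv0$ and $I\not\equiv0$. In particular, $X$ is a quartic $5$-fold.
\end{proposition}

\begin{proof}
Suppose $a\equiv0$. Then $P$ and a multiple $B^\circ$ of $B$ are functions on $\sK^\flat$. By Propositions \ref{p.exist} and \ref{p.AJ}, the curve $\Gamma$ of a general leaf is nonsingular of degree $m$. The derivatives of $P$ along $y_0$ and $e$ are homomorphisms $\phi_0,\phi:P/B\to V/P$. We have $\phi(A)\neq0$, and $\phi_0(A)+w\phi(A)=0$ because $yA\in P$. So $w$ is a ratio of linear forms and has degree at most $m$ on $\Gamma$.

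On the other hand, the tangent line $\langle A,G\rangle$ of $\Gamma$ meets the fixed line $\langle y_0B^\circ,eB^\circ\rangle$ at $y_0B^\circ+w\,eB^\circ$. Thus $w$ is the projection of the dual curve from a point. The dual curve has degree $m(m-1)$ and its points have multiplicity at most $m-1$. So $w$ has degree at least $(m-1)^2>m$, a contradiction.

Suppose next that $I\equiv0$. Take an adapted frame near a general point of a conical divisor, and restrict to a leaf in it. By Proposition \ref{p.I} (ii), the function $\theta=b'+b^2$ is affine in $w$ and $p'+2bp$ is constant. Also $a_2$ is constant and $ya$ is affine in $w$. Modulo $B$, we have
$$A'\equiv bA+G,\qquad G'\equiv pA-B_2,\qquad B_2'\equiv a_2A-bB_2.$$
Eliminating $G$ and $B_2$ gives
$$A'''\equiv(3\theta-ya)A'+\tfrac12(p'+2bp+3\theta'-3a_2)A.$$
The coefficients are polynomials in $w$. So $A$ extends to an entire function with values in $P/B$ and with constant nonzero Wronskian. This gives a nonconstant holomorphic map $\C\to\Gamma$ which omits all the flexes. That is impossible, because $\Gamma$ is nonsingular of degree at least 3.

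The last assertion follows from Proposition \ref{p.I} (i).
\end{proof}

\subsection{Lines on quartic 5-folds}
Now $X$ is a quartic 5-fold and $I\not\equiv0$. Fix a rational frame. By (\ref{e.aR}), (\ref{e.I}) and Proposition \ref{p.I} (i), there is a nonzero rational function $\Phi$ on $\sK$ such that, in any adapted frame,
\begin{equation}\label{e.Psi}
IR=\lambda^7\mu^9\nu^{10}\Phi\quad\mbox{is constant on the leaves.}
\end{equation}

\begin{lemma}\label{l.nocone}
There is no conical divisor.
\end{lemma}

\begin{proof}
Let $E$ be one. We may assume that the rational frame is holomorphic at general points of $E$. Take a normal frame with $e$ tangent to $E$, and restrict to a general leaf in $E$. Its curve $\Gamma$ is a nonsingular plane quartic. Write $f\sim g$ if $f/g$ is a nonzero rational function on $\Gamma$.

On the leaf, $B=\beta B^\circ$ with $B^\circ$ constant and $\beta'=-b\beta$. Since $a=a_2=0$, there are constant vectors $v,v^*$ with $B_2\equiv\beta v$ modulo $B$ and $B_3\equiv\beta v^*$ modulo $P$. The derivative of $P$ along $e$ is a homomorphism $\phi:P/B\to V/P$ which is constant on the leaf, and $\phi(A)$ is the nonzero class of $A_2$. Choose a linear form $\chi$ on $V/P$ with $\chi\phi\neq0$, and put $t=\beta\,\chi\phi(A)$. By (\ref{e.x}),
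$$t'=-\tfrac13\chi(v^*)\beta^2.$$
Let $[\ ,\ ,\ ]$ be a determinant on $P/B$. Then $[A,A',A'']=-\beta[A,A',v]$ is a nonzero constant. So $t^3$ is a constant multiple of
$$\psi=\frac{(\chi\phi(A))^3\,[A,A',A'']}{[A,A',v]^3}.$$
This expression is unchanged by rescaling $A$ and by reparametrization, so it is a rational function on $\Gamma$. At a flex of a nonsingular quartic, the Wronskian of a regular parametrization vanishes to order 1 or 2. Thus $\psi$ is not a cube:
\begin{equation}\label{e.t}
t^3\sim1,\qquad t\not\sim1.
\end{equation}
In particular, $t'\neq0$. In the notation of (\ref{e.change}), we have $\beta\sim\lambda\mu$ and $t\sim\lambda^2\mu\nu$. From $\mu t\sim t'\sim\beta^2$, we get $\nu\sim1$. From $\beta[A,A',v]\sim1$, we get $\lambda^3\mu^2\sim1$. It follows that
\begin{equation}\label{e.sim}
\lambda\sim t^2,\qquad\mu\sim\nu\sim1.
\end{equation}
Let $\varepsilon$ be a local equation of $E$ which is constant on the leaves, and let $\hat\varepsilon$ be a rational one. As $e$ is tangent to $E$, the function $y\varepsilon$ is constant on our leaf. Hence $\varepsilon/\hat\varepsilon=y\varepsilon/(\nu\,\hat y\hat\varepsilon)\sim1$ there.

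Now pass to an adapted frame. By (\ref{e.mob}), this multiplies $\lambda,\mu,\nu$ by powers of an affine function $\zeta$ of $w$, and the new $e$ is proportional to $e-(\zeta'/\zeta)y$ modulo $\sL$. This direction is algebraic. The old $e$ and $y$ are rational along $\Gamma$ modulo $\sL$, by (\ref{e.e}) and (\ref{e.sim}). So $\zeta'/\zeta$ is rational, which implies $\zeta\sim1$. Thus (\ref{e.sim}) holds in the adapted frame as well.

Divide (\ref{e.Psi}) by the appropriate power of $\varepsilon$ and restrict to the leaf. We get $\lambda^7\sim1$, hence $t^{14}\sim1$. This contradicts (\ref{e.t}).
\end{proof}

\begin{lemma}\label{l.order}
The sections $a$ and $R$ vanish to the same order along every dominant divisor $E$.
\end{lemma}

\begin{proof}
If $E$ is invariant, then $a$ does not vanish on $E$ by Lemma \ref{l.nocone}. By Lemmas \ref{l.inv} and \ref{l.span}, the function $B$ spans $V$ along a general leaf in $E$. Its Wronskian is a nonzero multiple of $R$, so $R$ does not vanish on $E$ either.

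Let $E$ be transversal and use Lemma \ref{l.trans}. Put $j=\ord_E\hat a$. By (\ref{e.Psi}), we have $\ord_E(IR)=0$, and $7\ord_E\lambda$ is an integer. Hence $\ord_E\lambda$ is an integer, which means $|r|\equiv1$ modulo 3. The derivative of $\Pi$ along the curve $\Sigma$ of lines through $z$ is given by $[\hat x,\hat y](z)$ modulo $\Pi$. By (\ref{e.unb}), it vanishes to order $|r|-1$ at $\Sigma\cap E$. So the tangent line of $\Sigma\subset\BP T_zX$ has contact of order $|r|+1$ there. Since $\Sigma$ is cut out by equations of degree at most 4 and contains no line, $|r|\leq3$. Thus $r=\pm1$.

Let $r=-1$. The orders of $\mu,\nu,\lambda$ are $2,-1,-1$. So $a$ has order $j+5$, the function $I=\mu\,\p_s\log a$ has order 1, and $R$ has order $\ord_E\hat R-1$. Hence $\ord_E\hat R=0$. Interchanging $e$ and $y_0$ gives a holomorphic normal frame. In it, (\ref{e.Y}) shows that $a$ divides $a'R$. So $j=0$.

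Let $r=1$. The adapted frame is holomorphic, and $\ord_E(IR)=0$ gives $\ord_ER=\min(j,1)$. It remains to exclude $j\geq2$.

Assume $j\geq2$. Adding a multiple of $y_0$ to $e$ and using (\ref{e.mob}), we obtain a normal frame with $E=\{w=0\}$ and $b=0$ on $E$. The fields $y,e,e_3$ kill $w$, so they preserve orders of vanishing. As $R$ has a simple zero, (\ref{e.R}) shows that $B,A,G,B_2,A_2,B_3$ are independent on $E$. By (\ref{e.Y}), all four functions $\Delta$ are $O(w^{j-1})$.

From $\Delta_{B_3}=-2(b'+b^2)+O(w^j)$, we get $b=O(w^j)$. Then $\Delta_{A_2}=3b''+O(w^{j-1})$ gives $b=O(w^{j+1})$, because $j\geq2$. So $p$ and $\Delta_{B_3}$ are $O(w^j)$, and $\xi=q'+O(w^j)$. Consequently,
$$\Delta_{B_2}=-2q'+O(w^j),\qquad\Delta_G=-2q''+O(w^{j-1}).$$
Both $q'$ and $q''$ are therefore $O(w^{j-1})$, which gives $\Delta_{B_2}=O(w^j)$. Divide (\ref{e.Y}) by $w^{j-1}$ and set $w=0$. We find $A_3-\kappa A_2\in\Pi$ for some $\kappa$. But $e_3-\kappa e\notin\sD$, since $B_3-\kappa B_2\notin\Pi$. This contradicts (\ref{e.unb}).
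\end{proof}

The curve $\Sigma\subset\BP^4$ is a complete intersection of type $(2,3,4)$, so $h=24$ and $2g-2=96$. Let $\ell$ be the degree of $\sD/\sL$ on $\Sigma$. By (\ref{e.deg}) and (\ref{e.bundles}), the section $a$ has $432+3\ell$ zeros on $\Sigma$ and $R$ has $1056-2\ell$ zeros. Lemma \ref{l.order} gives $5\ell=624$, which is impossible. We have proved the following.

\begin{proposition}\label{p.high}
A complete intersection satisfying condition {\rm (2)} of Theorem \ref{t.ci} is an intersection of quadrics. \qed
\end{proposition}

\section{Intersections of quadrics}\label{s.quad}

\subsection{The case $a\equiv0$}

\begin{proposition}\label{p.cone}
Assume that $X$ is cut out by quadrics as a scheme and that $a\equiv0$. Then a general leaf consists of generators of a quadric cone $Y=X\cap\BP P$, and $\ch_2(X)\cdot Y\geq4-n$.
\end{proposition}

\begin{proof}
The scheme $X\cap\BP P$ is a proper subscheme of $\BP P$ defined by quadrics, and it contains the cone over $\Gamma$. So it is a quadric cone $Y$. The normal bundle $N_Y$ of $Y$ in $X$ has rank $n-2$ and determinant $\sO(1)$, and it is a subbundle of $(V/P)\otimes\sO(1)$.

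The tangent space of $\sK^\flat$ gives $n-1$ sections of $N_Y$ which generate it at general points. Since $y\sS\subset P$, the sections $s_0,s$ given by $y_0,e$ satisfy $s_0+ws=0$, and $s\neq0$. They lie in a saturated subsheaf $\sO(kC)$, where $C$ is a generator of $Y$ and $k\geq1$. We obtain an injection
$$\sO(kC)\oplus\sO^{\oplus(n-3)}\to N_Y.$$
As $\sO(1)=\sO(2C)$, we have $k\leq2$. If $k=2$, this is an isomorphism and $\chi(N_Y)=n+1$. If $k=1$, the determinant vanishes simply along one generator $C_1$. The source is reflexive, so the cokernel is a line bundle $\sO_{C_1}(j)$. The kernel of $N_Y|_{C_1}\to\sO_{C_1}(j)$ has degree at most $n-3$, so $j\geq4-n$, and $\chi(N_Y)=n+j$. In both cases, $\chi(N_Y)\geq4$. Riemann--Roch on the quadric surface $Y$ gives $\chi(N_Y)=n+\ch_2(X)\cdot Y$.
\end{proof}

\subsection{Proof of Theorem \ref{t.ci}}
By Propositions \ref{p.V} and \ref{p.high}, it remains to show that a complete intersection $X$ of $n-2$ quadrics satisfying (2) is a Vandermonde intersection. Here $N=2n-2\geq8$. The degree of $\ch_2(X)$ on a quadric surface is $7-2n<4-n$. So $a\not\equiv0$ by Proposition \ref{p.cone}, and $I\equiv0$ by Proposition \ref{p.I}.

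Work near a general point of $\sK$, starting from an adapted frame. As $a'=0$, we have $eB=\alpha x^3B$ modulo $\langle B,xB\rangle$ by (\ref{e.str}) and (\ref{e.G}). Divide $e$ and $y_0$ by $\alpha$, keeping $B$. Then (\ref{e.y}) holds with $\alpha=1$, and
$$eB=LB,\qquad L=x^3+fx+f^*$$
for some functions $f,f^*$. We use nothing else about the frame, and from now on subscripts are indices, not derivatives.

Let $\sI$ be the space of quadratic forms vanishing on $X$. For a nonzero $\sI$-valued function $Q$, put $Q^{ij}=Q(x^iB,x^jB)$. Its {\em order} is the least $i+j$ with $Q^{ij}\not\equiv0$.

\begin{lemma}\label{l.basis}
There is a basis $Q_0,\ldots,Q_{n-3}$ of $\sI$, depending on the point of $\sK^\flat$, with the following properties.
\begin{itemize}
\item[(i)] $Q_m$ has order $k=N-2m$. We have $Q_m^{ij}=(-1)^i$ for $i+j=k$, and $Q_m^{ij}=0$ for $i+j=k+1$.
\item[(ii)] Modulo $Q_0,\ldots,Q_m$, the form $eQ_m$ is zero, and $yQ_m$ is a nonzero multiple of $Q_{m+1}$ if $m<n-3$.
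\end{itemize}
\end{lemma}

\begin{proof}
If $Q$ has order at least $k$, then $xQ$, $yQ$, $eQ$ have orders at least $k-1$, $k-2$, $k-3$, and
\begin{align*}
(xQ)^{ij}&=-Q^{i+1,j}-Q^{i,j+1}&&\mbox{for }i+j=k-1,\\
(yQ)^{ij}&=(i-1)Q^{i+2,j}+(j-1)Q^{i,j+2}&&\mbox{for }i+j=k-2,\\
(eQ)^{ij}&=-Q^{i+3,j}-Q^{i,j+3}&&\mbox{for }i+j=k-2.
\end{align*}
We claim that the order $k$ of $Q$ is even and at least 4, and that $Q^{ij}=(-1)^ig$ for $i+j=k$, for a function $g$ which we call the leading coefficient. Orders $k\leq2$ are excluded by $Q^{00}=Q^{01}=Q^{11}=0$ and the first formula. Proceed by induction. If $k$ is even, the first formula gives the claim. If $k$ is odd, it shows that $(-1)^iQ^{i,k-i}$ is affine in $i$. By symmetry, $Q^{ij}=(-1)^i(i-j)\gamma$ for $i+j=k$. The second formula then gives $(yQ)^{ij}=(-1)^i(k-2)(i-j)\gamma$, so $\gamma=0$. This proves the claim.

It follows that $(yQ)^{ij}=(-1)^i(k-4)g$ for $i+j=k-2$. So the orders which occur are consecutive even numbers, namely $4,6,\ldots,2n-2$. By parity, $x$ preserves the filtration by order. Hence there is a basis $Q_m$ with $xQ_m=0$ and with orders $k=N-2m$. Let $g_m$ be the leading coefficients.

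For $i+j=k$, we have $Q_m^{i+1,j}+Q_m^{i,j+1}=(-1)^ig_m'$. By the third formula, $(eQ_m)^{ij}=-3(-1)^ig_m'$ for $i+j=k-2$. For $k=4$, this gives $g_{n-3}'=0$. For $k>4$, write $yQ_m\equiv\kappa Q_{m+1}$ modulo $Q_0,\ldots,Q_m$. Then $eQ_m=x(yQ_m)\equiv\kappa'Q_{m+1}$, so
$$\kappa g_{m+1}=(k-4)g_m,\qquad\kappa'g_{m+1}=-3g_m'.$$
If $g_{m+1}'=0$, these give $(k-1)g_m'=0$. Thus all $g_m'$ and $\kappa'$ vanish, and we can normalize $g_m=1$. The entries with $i+j=k+1$ are both alternating and symmetric, so they vanish.
\end{proof}

The form $Q_0$ is nondegenerate, since its matrix in the basis $B,\ldots,x^NB$ is anti-triangular. Define $\Lambda_m\in{\rm End}(V)$ by $Q_m=Q_0(\Lambda_m\cdot,\cdot)$, and put $\Lambda=\Lambda_1$. These endomorphisms are self-adjoint for $Q_0$ and constant on the leaves. By Lemma \ref{l.basis} (i), we have $\Lambda_mB=x^{2m}B$ up to terms of order at most $2m-2$. In particular,
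\begin{equation}\label{e.Sch}
\Lambda B=B''+uB
\end{equation}
for a function $u$. As $X$ is a nonsingular complete intersection, no nonzero member of $\sI$ is singular at a point of $X$. Therefore
\begin{equation}\label{e.eig}
\mbox{no eigenvector of $\Lambda$ lies on $X$.}
\end{equation}

\begin{lemma}\label{l.u}
We have $u''\not\equiv0$.
\end{lemma}

\begin{proof}
If $u$ is constant on a leaf, then $B$ is an exponential polynomial in $w$ by (\ref{e.Sch}). As $w\to\infty$ along a general ray, $[B]\in X$ converges to an eigenvector of $\Lambda$. This contradicts (\ref{e.eig}).

Suppose that $u$ has degree 1 in $w$. By (\ref{e.Sch}), the functions $\pi_k=Q_0(\Lambda^kB,B)$ satisfy the Lenard recursion
$$4\pi_{k+1}'=\pi_k'''+4u\pi_k'+2u'\pi_k,$$
and $\pi_{n-1}=1$. So $\pi_{n-1+j}$ is a polynomial of degree exactly $j$ for every $j\geq0$. This contradicts the Cayley--Hamilton theorem for $\Lambda$.
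\end{proof}

\begin{lemma}\label{l.poly}
$\Lambda_2$ is a polynomial of degree $2$ in $\Lambda$.
\end{lemma}

\begin{proof}
Let $\Theta$ be an endomorphism which is constant on the leaves, with $\Theta B=TB$ for a differential operator $T$ in $x$. Differentiating along $e$ gives
$$(e\Theta)B=(eT+[T,L])B,$$
where $eT$ is obtained by differentiating the coefficients. An operator of order at most $N$ is determined by its value on $B$.

By Lemma \ref{l.basis} (ii), we have $e\Lambda\in\langle1,\Lambda\rangle$. For a unit $\gamma$ on $\sK^\flat$, replacing $(w,e,y_0)$ by $(w/\gamma,\gamma^3e,\gamma^2y_0)$ preserves our setting and replaces $\Lambda$ by $\gamma^2\Lambda$. So we may assume that $e\Lambda$ is a scalar. Then $[x^2+u,L]$ has order 0, which means $f'=\frac32u'$ and $(f^*-\frac12f')'=0$. Thus $L$ is formally skew-adjoint, up to a scalar which is constant on the leaves.

Now take $\Theta=\Lambda_2-\Lambda^2$, for which $T=t_2x^2+t_1x+t_0$. For $i+j=N-1$, we have
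$$Q_0(\Theta x^iB,x^jB)=(-1)^{i+1}(it_2'+t_1).$$
Since $\Theta$ is self-adjoint, $2t_1=-(N-1)t_2'$. So the formally skew-adjoint part of $T$ is
$$T^-=\vartheta x+\tfrac12\vartheta',\qquad\vartheta=t_1-t_2'=-\tfrac12(N+1)t_2'.$$
By Lemma \ref{l.basis} (ii), there is a function $\kappa$ on $\sK^\flat$ such that $e\Theta-\kappa\Theta$ is a polynomial of degree at most 2 in $\Lambda$, with coefficients on $\sK^\flat$. Taking skew-adjoint parts gives $eT^-+[T^-,L]=\kappa T^-$. The terms of order 3 give $\vartheta'=0$. The terms of order 1 then give $e\vartheta+\vartheta f'=\kappa\vartheta$, so $\vartheta u''=0$. By Lemma \ref{l.u}, we get $t_2'=0$.

Thus $\Theta-t_2\Lambda$ is constant on each leaf and has every value of $B$ as an eigenvector. The eigenvalue is constant by continuity, and these values span $V$. So $\Theta-t_2\Lambda$ is a scalar.
\end{proof}

Viewing the forms as maps $V\to V^*$, we have $Q_0^{-1}yQ_m=(Q_0^{-1}yQ_0)\Lambda_m+y\Lambda_m$. By Lemmas \ref{l.basis} (ii) and \ref{l.poly}, the case $m=1$ shows that $y\Lambda$ is a polynomial of degree at most 2 in $\Lambda$. By induction, each $\Lambda_m$ is a polynomial of degree at most $m$ in $\Lambda$. Evaluating at one point of $\sK$, we conclude that
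$$\sI=\langle\,Q_0(\Lambda^k\cdot,\cdot)\ :\ 0\leq k\leq n-3\,\rangle.$$
If $\Lambda$ had a multiple eigenvalue, it would have a $Q_0$-isotropic eigenvector. This vector would lie on $X$, contrary to (\ref{e.eig}). So $\Lambda$ has distinct eigenvalues $\tau_j$ and an orthonormal eigenbasis, in which $X$ is given by (\ref{e.V}). This proves Theorem \ref{t.ci}. \qed

\section{Lines on Mukai 5-folds}\label{s.Mukai}

We prove Theorem \ref{t.five}. Embed $X$ by the complete linear system. Its degree is $2\gamma-2$ and $N=\gamma+3$, where $\gamma$ is the genus of $X$. By Mukai's classification (\cite{Mu}; see \cite{Me} and \cite{BKM} for complete proofs), $X$ is one of the following:
\begin{itemize}
\item a complete intersection ($\gamma=3,4,5$);
\item the intersection of the cone over $\Gr(2,5)$ in $\BP^{10}$ with a hyperplane and a quadric ($\gamma=6$);
\item a transversal linear section of the spinor 10-fold, of $\Gr(2,6)$, or of ${\rm LG}(3,6)$ ($\gamma=7,8,9$);
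\item the adjoint variety of $G_2$ ($\gamma=10$).
\end{itemize}
For $\gamma=10$, the lines span the contact distribution and are of Cartan type by \cite[Proposition 5.7]{HL}. For $\gamma\leq9$, the assumption of Section \ref{s.prelim} holds: for $\gamma=6,7,8,9$, the curve $\Sigma\subset\BP^4$ is a sextic of genus 2, an elliptic normal quintic, and in the last two cases a rational normal quartic. So the lines are of Goursat type or of Cartan type (\cite[Lemma 5.2]{HL}).

By Theorem \ref{t.ci} and Proposition \ref{p.LG}, it remains to exclude Goursat type for $\gamma=6,7,8$. In these cases, $N>8$, so $a\equiv0$ by Lemma \ref{l.span}. As $X$ is cut out by quadrics, Proposition \ref{p.cone} gives a 4-dimensional family of quadric cones $Y$, whose spans are not contained in $X$. A general line $C$ is a generator of one of them, say $Y_C$.

\subsection{Genus 6}
Let $U\subset\C^5\otimes\sO_X$ be the pullback of the tautological bundle and let $H$ be the hyperplane class. Then $\ch_2(X)=-\frac12H^2-c_2(U)$, so Proposition \ref{p.cone} gives $c_2(U)\cdot Y\leq0$. The globally generated bundle $U^*|_Y$ thus has a nowhere vanishing section. As $H^1(Y,\sO(-1))=0$, we get $U|_Y=\sO\oplus\sO(-1)$. So $Y$ lies in a fiber of $\BP U\to\BP^4$.

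These fibers are quadrics or linear spaces. Those of dimension at least 3 do not cover $X$, since $\Sigma$ contains no line or conic. Hence a general $Y$ is a whole fiber. As the cones form a 4-dimensional family, the general fiber is singular. This contradicts generic smoothness.

\subsection{Genus 8}
Here $X\subset\Gr(2,\C^6)$ is defined by a net of 2-forms. As $X$ is nonsingular, the degenerate forms in the net have rank 4, their kernels are not points of $X$, and they form a nonsingular plane cubic.

A general point of the span of $Y_C$ is a bivector of rank 4, with support $W_C$, say. All secant lines through it have their ends in $\Gr(2,W_C)$, so $Y_C\subset\Gr(2,W_C)$. The net vanishes on a $\BP^3$ in $\BP(\wedge^2W_C)$, so one of its members vanishes on $W_C$. This gives a rational map from the rational curve $\Sigma$ to the cubic, which must be constant.

Therefore all lines through $z$ lie in $\Gr(2,z^\perp)$, where $z^\perp\neq\C^6$ is the orthogonal space for one fixed form. So $\Sigma$ lies in a Segre variety $\BP^1\times\BP^2$ of lines of the Grassmannian through $z$. Its span $\BP T_zX=\BP^4$ meets this variety in at least a surface, which consists of lines on $X$. This is a contradiction.

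\subsection{Genus 7}
We use the following facts on the spinor 10-fold ${\mathbb S}$ (see \cite{Ku}). It is the closure of $\{(1,v,\frac12v\wedge v)\}$ in $\BP(\C\oplus\wedge^2W\oplus\wedge^4W)$, where $\dim W=5$, and we may take $z=(1,0,0)$. The secant lines through a point outside ${\mathbb S}$ fill a $\BP^7$. Those $\BP^7$ which contain $z$ are the spaces $\BP(\C\oplus\wedge^2W_0\oplus\wedge^4W_0)$ for hyperplanes $W_0\subset W$. Write a linear form vanishing at $z$ as $(\alpha,\beta)\in\wedge^2W^*\oplus W$. If $\alpha\wedge\alpha=0$ and $\iota_\beta\alpha=0$, its hyperplane is tangent to ${\mathbb S}$ along a $\BP^4$. Such a hyperplane cannot contain the nonsingular section $X$ of codimension 5.

Put $T=T_zX\subset\wedge^2W$. A linear form vanishing on $X$ is determined by its component $\alpha\in T^\perp$, and $\Sigma=\Gr(2,W)\cap\BP T$. For $C\in\Sigma$, let $T_C=\langle v,v'\rangle\subset T$ be the affine tangent space of $\Sigma$. As $\Sigma$ contains no line, $v'\wedge v'\neq0$ spans $\wedge^4W_C$ for a hyperplane $W_C\subset W$. As $\Sigma$ contains no conic, $T\cap\wedge^2W_C=T_C$.

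On the elliptic quintic $\Sigma$, the bundles $T_C$, $W_C$, $\wedge^2W_C$ have degrees $-10$, $-10$, $-30$. So the line bundles $M_C=(T+\wedge^2W_C)^\perp$ and $W_C^\perp$ have degrees $-20$ and $-10$.

The cone $Y_C$ lies in one of the above $\BP^7$. Its tangent space at $z$ is $T_C$, so $W_0=W_C$. The five equations of $X$ vanish on the span of $Y_C$, so a nonzero combination $(\alpha,\beta)$ of them vanishes on the $\BP^7$. This means $\alpha\in M_C$ and $\beta\in W_C$. By continuity, $\alpha\in M_C$ implies $\beta\in W_C$ for every $C\in\Sigma$. Hence $\iota_\beta\alpha$ defines a homomorphism $M_C^{\otimes2}\to W_C^\perp$ from a line bundle of degree $-40$ to one of degree $-10$. At a zero of it, we have $\alpha\wedge\alpha=0$ and $\iota_\beta\alpha=0$, a contradiction.

This completes the proof of Theorem \ref{t.five}. Corollary \ref{c.quartic} is the case $\gamma=3$. \qed

\end{document}
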